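\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mycase}[1]{\smallskip\noindent{\bf Case #1:}}
\newcommand{\etal}{{\em et al.}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Oeps}{\mathcal{O}_{\eps}}
\newcommand{\IR}{I_{\mathrm{R}}}

\title{Quantile Summaries as Advice for Online Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online algorithm for \textsc{Bin Packing} must place each item before it sees the next one, and this costs a factor of more than $1.54$ in the number of bins. Advice complexity asks how many bits of information about the input are needed to reduce this factor. A few quantiles of the item sizes would remove the loss almost entirely, but quantiles are arbitrary real numbers and do not fit into a short advice string.

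We show how to use a quantile summary without transmitting any item size. With one bit of advice per item, we pack every input into $\OPT+o(\OPT)$ bins. Earlier algorithms used $\O(\frac1\eps\log\frac1\eps)$ bits per item for ratio $1+\eps$, or two bits per item for ratio $\frac43+\eps$. With $\Oeps(\log\OPT)$ bits in total, we obtain ratio $1.3+\eps$, where the best previous ratio for sublinear advice was $1.47012+\eps$. This proves the conjecture of Boyar, Kamali, Larsen, and L\'opez-Ortiz that sublinear advice suffices for a ratio below $\frac43$.
\end{abstract}

\section{Introduction}

Online algorithms fall short of the optimum because they do not know the rest of their input. The advice model measures how much of this knowledge they need. An oracle that sees the whole input passes some bits to the algorithm, and we study how the quality of the solution depends on the number of bits. \textsc{Bin Packing} is one of the standard problems in this area~\cite{survey,BKLL}.

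A natural source of advice is a small summary of the input. Cormode and Vesel\'y~\cite{CV} showed that a streaming algorithm can summarise a \textsc{Bin Packing} instance by tracking a few quantiles in each of several geometric size ranges. Rounding the items up to these quantiles barely changes the optimum. An online algorithm that knew the summary in advance could therefore prepare a near-optimal packing with empty slots, and fill the slots as the items arrive.

The difficulty is that the summary is small in words but not in bits. An adversary can crowd the sizes around a quantile so closely that any useful approximation of it has linearly many digits. The known lower bounds for advice exploit exactly this~\cite{ADKRR,BKLL,Mikkelsen}.

Our starting point is that the quantiles of a list are among its items. The oracle can describe a summary by \emph{positions and counts} alone, and leave it to the input to supply the sizes. The algorithm then learns the summary gradually, and it remains to deal with items that arrive before the relevant part is known. One bit per item resolves this uncertainty completely. Without such bits, the algorithm can guess, and it can repair most of the damage when a guess turns out to be wrong.

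We first fix the models and state the results, and then discuss earlier work.

\subsection{Problem and Advice Models}

\paragraph{Online bin packing.}
The input $I$ is a list of $n$ items with sizes in $(0,1]$. Each item must be assigned to a bin on arrival and is never moved. The sizes in a bin may sum to at most $1$. We write $\OPT=\OPT(I)$ for the smallest number of bins that can hold $I$. An algorithm has (asymptotic competitive) \emph{ratio} $R$ if it always uses at most $R\cdot\OPT+o(\OPT)$ bins. It does not know $n$.

\paragraph{Advice.}
There are two standard models. In the \emph{per-item model}~\cite{EFKR}, every item is accompanied by a fixed number of bits. In the \emph{tape model}~\cite{BKKKM}, the oracle writes a bit string before the first item arrives, and we count the bits that the algorithm reads. Advice is \emph{sublinear} if this count is $o(n)$. As usual, the oracle is computationally unbounded. Our algorithms are deterministic.

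\subsection{Our Results}

\paragraph{One bit per item.}
In Section~\ref{sec:one}, we show that the least positive amount of advice in the per-item model already gives the best possible ratio.

\begin{theorem}\label{thm:one}
There is an online algorithm that receives one bit of advice per item and uses at most $\OPT+\O\big(\OPT^{2/3}\log^2(\OPT+1)\big)$ bins.
\end{theorem}

The best previous trade-off for ratios close to $1$, due to Renault, Ros\'en, and van Stee~\cite{RRS}, was ratio $1+\eps$ with $\O(\frac1\eps\log\frac1\eps)$ bits per item. Theorem~\ref{thm:one} eliminates the dependence on $\eps$. In the tape model it uses at most $n$ bits. This is optimal up to a constant factor, since no ratio below $4-2\sqrt2\approx1.172$ is possible with sublinear advice~\cite{Mikkelsen}.

\paragraph{Logarithmic advice.}
Boyar, Kamali, Larsen, and L\'opez-Ortiz~\cite{BKLL} conjectured that sublinear advice suffices for a ratio below $\frac43$. To our knowledge, the best ratio obtained so far is $1.47012+\eps$, by Angelopoulos \etal~\cite{ADKRR}. We prove the conjecture in Section~\ref{sec:log}. Here and below, $\Oeps$ hides factors that depend only on $\eps$.

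\begin{theorem}\label{thm:log}
For every $\eps>0$, there is an online algorithm that reads $\Oeps(\log(\OPT+1))$ bits from the advice tape and uses at most $\left(\frac{13}{10}+\eps\right)\OPT+\Oeps(1)$ bins.
\end{theorem}

We do not determine the best ratio for sublinear advice, which now lies between $4-2\sqrt2$ and $\frac{13}{10}$.

\section{Related Work}

We cover only the results needed to place ours. The survey~\cite{survey} treats advice complexity in general.

\subsection{Bin Packing without Advice}

\paragraph{Rounding and summaries.}
Fernandez de la Vega and Lueker~\cite{FL} introduced linear grouping, in which sorted items are cut into blocks and rounded up within each block. Karmarkar and Karp~\cite{KK} refined it by treating geometric size ranges separately. Cormode and Vesel\'y~\cite{CV} recognised this rounding as a quantile computation, and obtained a one-pass estimate of $\OPT$ within a factor of $1+\eps$. Lemma~\ref{lem:round} below is their rounding with exact quantiles in place of approximate ones, and we claim no novelty for it.

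\paragraph{Online algorithms.}
Without advice, the optimal ratio lies between $1.542$ and $1.579$~\cite{BBDEL18,BBDEL21}. A recent preprint~\cite{Martin} slightly improves the upper bound. We use the classification of the \textsc{Harmonic} algorithm of Lee and Lee~\cite{LL}, which packs items of size in $(\frac1{k+1},\frac1k]$ in groups of $k$. Filling a precomputed packing online is also a familiar device. It has been used for random inputs~\cite{ADKS} and for predicted frequencies of finitely many sizes~\cite{AKS}.

\subsection{Bin Packing with Advice}

\paragraph{Linear advice.}
Boyar \etal~\cite{BKLL} achieved ratio $\frac43+\eps$ with $2n+o(n)$ bits. The approximation scheme of Renault \etal~\cite{RRS} is the closest predecessor of Theorem~\ref{thm:one}. It also follows a packing of a rounded instance, and its advice tells each item its rounded class and describes bin patterns. We describe the patterns only once, and we recover the class of an item by comparing it with earlier items.

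\paragraph{Sublinear advice.}
Boyar \etal~\cite{BKLL} obtained ratio $\frac32$ with $\O(\log n)$ bits by reserving space for medium-sized items. Angelopoulos \etal~\cite{ADKRR} improved the ratio to $1.47012+\eps$, with a number of bits that depends only on $\eps$. Thus their algorithm reads less advice than ours, while ours has the better ratio.

\paragraph{Lower bounds.}
Linear advice is necessary for ratios below $\frac98$~\cite{BKLL}. This threshold was raised to $\frac76$~\cite{ADKRR} and then to $4-2\sqrt2$~\cite{Mikkelsen}. The underlying obstacle is the \emph{binary separation} problem of~\cite{BKLL}: each arriving number lies between the largest ``low'' number and the smallest ``high'' number seen so far, and the algorithm must guess its side. Lemma~\ref{lem:decode} shows that, even with many classes, an item never poses more than one question of this kind.

\section{One Bit per Item}\label{sec:one}

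\paragraph{Notation.}
Let $\SIZE(I)$ be the total size of $I$, so that $\SIZE(I)\le\OPT(I)$. We order items by size and break ties by arrival time. An online algorithm can evaluate this strict order on the items it has seen. Let $\frac1\eps\ge4$ be an integer. An item is \emph{big} if its size exceeds $\eps$, and \emph{small} otherwise. A bin holds fewer than $\frac1\eps$ big items, so there are at most $\OPT/\eps$ of them. The \emph{position} of a big item is its index in the sublist of big items. Put $\ell=\lceil\log_2\frac1\eps\rceil$ and $K=\ell/\eps$.

\paragraph{Overview.}
The oracle divides the big items into classes by quantiles, and packs the rounded instance using few distinct bin patterns. The bits of a short prefix of the input describe this packing. Afterwards, the bit of each big item is used to identify its class.

\subsection{Rounding and Recognising Classes}

\begin{lemma}[cf.~\cite{CV,KK}]\label{lem:round}
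The big items of any instance $I$ can be divided into at most $K$ classes, each an interval of the order, with the following property. If $\IR$ is obtained by rounding every big item up to the largest size in its class and keeping the small items, then $\OPT(\IR)\le(1+2\eps)\OPT(I)+\ell$.
\end{lemma}

\begin{proof}
For $j=0,\dots,\ell-1$, let $N_j$ be the number of big items with size in $(2^{-j-1},2^{-j}]$. Starting from the largest, cut these items into blocks of $\lceil\eps N_j\rceil$, the last block possibly being shorter. There are at most $\frac1\eps$ blocks for each $j$, and they are the classes.

Take an optimal packing of $I$. For each $j$, put the rounded items of every block except the first in the places of distinct items of the preceding block. They fit, since the items they replace are at least as large. Pack the first block into new bins, $2^j$ items per bin. The number of new bins is at most
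\[
\sum_{j=0}^{\ell-1}\left(\frac{\eps N_j}{2^j}+1\right)\le2\eps\cdot\SIZE(I)+\ell. \qedhere
\]
\end{proof}

Naming a class directly takes about $\log_2K$ bits. The next lemma reduces this to one. Call the earliest item of a class its \emph{leader}.

\begin{lemma}\label{lem:decode}
Suppose that the classes are intervals of the order and that the algorithm knows the position of the leader of each class. Then one bit per big item suffices to determine the class of every big item on arrival.
\end{lemma}

\begin{proof}
The algorithm recognises each leader by its position, and stores it together with its class. Let $x$ be any other big item, and let $z$ be the leader of its class, which has already arrived. An item between $z$ and $x$ in the order belongs to the same class, so it is not a leader. Hence $z$ is either the largest stored leader below $x$ or the smallest stored leader above $x$. The bit says which.
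\end{proof}

\subsection{Sending the Packing}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $Z=\max\{2,\OPT\}$ and $\frac1\eps=3+\lceil Z^{1/3}\rceil$. Put $h=\lceil cZ^{2/3}\log_2^2Z\rceil$ for a sufficiently large absolute constant $c$. The algorithm places each of the first $h$ items in a bin of its own, and their bits form a \emph{header}. The header begins with a self-delimiting encoding of $Z$, from which the algorithm computes $\eps$ and $h$. If $n\le h$, we are done.

Apply Lemma~\ref{lem:round} to the remaining items, and let $\IR$ be the rounded instance. A \emph{configuration} is a multiset of classes whose rounded sizes sum to at most $1$. We call this sum its load. Consider the linear program of Gilmore and Gomory~\cite{GG}: minimise $\sum_Cx_C$ over $x\ge0$, subject to the equations saying that the configurations, taken $x_C$ times each, contain every class exactly as often as $\IR$ does. Its value is at most $\OPT(\IR)$. A basic optimal solution has at most $K$ nonzero entries.

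Take $\lceil x_C\rceil$ \emph{planned bins} for each configuration $C$. There are at most $\OPT(\IR)+K$ of them, and they have a slot for every big item. Their total load exceeds the total size of the big items of $\IR$ by at most $K$. The \emph{room} of a planned bin is one minus its load, rounded down to a multiple of $\eps$.

The header lists the position of each leader and, for each configuration in use, its classes, its number of copies, and its room. These are $\O(K/\eps)$ integers of $\O(\log Z)$ bits each, so they fit into $h$ bits. The algorithm identifies the class of each later big item by Lemma~\ref{lem:decode} and puts it into an unused slot for that class. This is feasible although the algorithm does not know the rounded sizes. A small item goes into any room where it still fits. If there is none, it is packed by \textsc{First Fit} into additional bins.

\mycase{1} No additional bin is opened. Then the algorithm uses at most $h+\OPT(\IR)+K$ bins.

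\mycase{2} An additional bin is opened. Then every room has less than $\eps$ of unused space. So in each planned bin, the load and the small items sum to more than $1-2\eps$. All additional bins but one are filled above $1-\eps$. Hence the algorithm uses at most $h+(\SIZE(\IR)+K)/(1-2\eps)+1$ bins.

\smallskip
Since $\SIZE(\IR)\le\OPT(\IR)\le(1+2\eps)\OPT+\ell$, both bounds are $\OPT+\O(\eps Z+K+h)$, as required.
\end{proof}

\section{Logarithmic Advice}\label{sec:log}

\paragraph{Notation.}
From now on $\eps$ is fixed, and $\frac1\eps$ is a multiple of $60$. We prove a ratio of $\frac{13}{10}+\O(\eps)$, and Theorem~\ref{thm:log} follows by rescaling $\eps$. A big item has \emph{type} $k\in\{1,\dots,5\}$ if its size is in $(\frac1{k+1},\frac1k]$, and type $6$ if its size is at most $\frac16$. Its \emph{weight} is $\frac1k$, since any $k$ items of type $k$ fit in a bin. The \emph{pattern} of a bin is the multiset of types of its big items, and its \emph{head} is its earliest big item. For an integer $D$ chosen below, an \emph{epoch} is a block of $D$ consecutive big items. The last epoch may be shorter.

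\paragraph{Overview.}
We can no longer identify the class of an item on arrival. We can, however, identify it at the end of its epoch, by sorting the epoch and using class counts supplied by the oracle.

Most bins of a good packing do not need classes at all. After evicting at most one item, we can round their sizes to a fixed grid. Eviction is too expensive only for patterns $(1,2)$, $(1,3)$, and $(2,2,3)$. For these we guess. Some arriving items open a bin alone. When the epoch ends, those that turn out to be suitable keep their bins and wait for a partner. The capacity left for the partner is by then a known number. The other bins are completed with later items of the same type.

Guesses succeed less often when many similar items are needed to fill slots elsewhere. The analysis pays for this by charging a \emph{price} $\gamma_k$ whenever an item of type $k$ is assigned a slot, where
\[
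\gamma_1=\tfrac1{30},\qquad\gamma_2=\tfrac1{16},\qquad\gamma_3=\tfrac1{150},\qquad\gamma_4=\gamma_5=\gamma_6=0.
\]

\paragraph{Properties of the reference packing.}
The oracle starts from a packing that is rounded both in size and in time.

\begin{lemma}\label{lem:reference}
There are a division of the big items into classes, an epoch length $D$, and a packing $P$ of $I$ such that:
\begin{enumerate}[nosep,label=(P\arabic*)]
\item\label{p:class} There are $\Oeps(1)$ classes. Each is an interval of the order and contains items of a single type. The packing $P$ remains feasible if every big item is rounded up to the largest size in its class.
\item\label{p:time} There are $\Oeps(1)$ epochs, and $D\le\eps\OPT+1$. The head of each bin of $P$ lies in an earlier epoch than every other big item of that bin.
\item\label{p:size} The number of bins satisfies $|P|\le(1+3\eps)\OPT+\Oeps(1)$.
\end{enumerate}
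\end{lemma}

We first show how to use the lemma, and prove it in Section~\ref{sec:reference}.

\subsection{Planning on a Fixed Grid}

A \emph{planned bin} now consists of slots whose capacities are positive multiples of $\eps^2$ and sum to at most $1$. The remaining space is its \emph{room}. A \emph{plan} is a collection of planned bins, together with an assignment of a distinct big item to each slot, no larger than the capacity of the slot. The assigned items are \emph{fixed}. A plan also marks some bins of $P$ as \emph{critical}. A critical bin contains no fixed item and has pattern $(1,2)$, $(1,3)$, or $(2,2,3)$. Its \emph{excess} is the total weight of its big items minus $\frac{13}{10}$, which is $\frac15$ for the first pattern and $\frac1{30}$ for the other two.

Let $\Phi$ be the number of planned bins plus the total weight of the big items that are not fixed. Let $\Gamma$ be the total price of the fixed items, and let $G$ be the total excess of the critical bins.

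\begin{lemma}\label{lem:plan}
There is a plan with $\Phi+\Gamma-G\le\frac{13}{10}|P|+1$. It has at most $|P|$ planned bins, and their total room is at least the total size of the small items minus $\eps|P|$.
\end{lemma}

\begin{proof}
The items of type at most $3$ in one bin form a submultiset of $(1,2)$, $(1,3)$, $(2,2,3)$, $(2,3,3)$, or $(3,3,3)$. Therefore the total price of the big items in a bin is
\begin{equation}\label{eq:price}
\text{at most }\begin{cases}
2/15&\text{always},\\
1/10&\text{if at most one item has type }2,\\
1/20&\text{if no item has type }2.
\end{cases}
\end{equation}
Rounding the big items of a bin up to multiples of $\eps^2$ adds less than $\eps$. So if their total size is at most $1-\eps$, the rounded sizes define a planned bin.

We treat each bin $B$ of $P$ by the first case that applies, and bound its contribution to $\Phi+\Gamma-G$.

\mycase{1} The big items of $B$ have total size at most $1-\eps$. Fix all of them in one planned bin. The contribution is at most $1+\frac2{15}$. The room is at least the total size of the small items of $B$ minus $\eps$.

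In all later cases, the small items of $B$ have total size below $\eps$. This proves the claim about the total room.

\mycase{2} The big items have total weight at most $\frac{13}{10}$. Fix nothing. The contribution is this weight.

\mycase{3} All big items have type at most $3$. Since their weight exceeds $\frac{13}{10}$, the pattern is $(1,2)$, $(1,3)$, or $(2,2,3)$. Mark $B$ as critical. The contribution is exactly $\frac{13}{10}$.

\mycase{4} The pattern is $(2,3,4,4)$. The item of type $3$ is smaller than $1-\frac13-\frac25=\frac4{15}$. Each item of type $4$ is smaller than $1-\frac13-\frac14-\frac15=\frac{13}{60}$. Pair up the bins of this case. For each pair, create one planned bin with capacities $\frac4{15},\frac4{15},\frac{13}{60},\frac{13}{60}$, and fix in it both items of type $3$ and two items of type $4$. The contribution per bin is $\frac12+\frac12+\frac14+\gamma_3<\frac{13}{10}$. If one bin is left over, fix nothing in it. It contributes $\frac43$, which the additive $1$ covers.

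\mycase{5} Otherwise, the smallest big item has type $k\ge4$. The other big items have total size at most $1-\eps$, and we fix them in one planned bin. The contribution is $1+\frac1k$ plus their price. For $k=6$, this is at most $\frac{13}{10}$ by~\eqref{eq:price}.

For $k=5$, the same holds unless two items have type $2$. But then the pattern is $(2,2,5)$, which falls under Case~2.

For $k=4$, by~\eqref{eq:price} it suffices to show that no item has type $2$. All big items exceed $\frac15$. With two items of type $2$, the pattern is $(2,2,4)$, which falls under Case~2. With exactly one, there is no item of type $1$ and at most one of type $3$, and there are at most four big items in total. If there are at most three, their weight is at most $\frac{13}{12}$. If there are four, the pattern is $(2,4,4,4)$ or $(2,3,4,4)$. All these possibilities fall under Case~2 or Case~4.
\end{proof}

\subsection{The Algorithm}

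\paragraph{Kinds and cells.}
A \emph{kind} is a nonempty intersection of a class and an epoch. Let $\mu(\kappa)$ be the largest size in kind $\kappa$. Given the number of items of each class in an epoch, the algorithm can compute the kinds of this epoch and their values $\mu(\kappa)$ once the epoch ends.

The \emph{cut points} of an epoch are the multiples of $\eps^2$ in $[0,1]$, together with the numbers $1-\mu(\kappa)$ and $(1-\mu(\kappa))/2$ for all kinds $\kappa$ of earlier epochs. A \emph{cell} is a nonempty set consisting of the items of one epoch with sizes in $(t,t']$, where $t<t'$ are consecutive cut points of that epoch. There are $\Oeps(1)$ cells, and the items of a cell have the same type. The cut points are known when the epoch begins, so the algorithm can determine the cell of an item on arrival.

\paragraph{Bins and labels.}
Big items go into planned, reserved, or pool bins. A \emph{reserved bin} initially holds one item, of some kind $\kappa$, and offers $j\in\{1,2\}$ slots of capacity $(1-\mu(\kappa))/j$. These slots have \emph{label} $(\kappa,j)$. The label of a slot in a planned bin is its capacity. A \emph{pool bin} of type $k$ holds at most $k$ items, all of type $k$.

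\paragraph{Advice.}
The tape contains:
\begin{itemize}[nosep]
\item the epoch length $D$, and the number of planned bins with each multiset of capacities;
\item for each kind $\kappa$, its class, its epoch, its number of items, and the number of bins to reserve with label $(\kappa,1)$ and with label $(\kappa,2)$;
\item for each cell, a \emph{quota} for every label, and five integers that identify a subset of the cell by order of arrival. The members of this subset are called \emph{openers}.
\end{itemize}
These are $\Oeps(1)$ integers, each of which will be $\Oeps(\OPT)$. The advice thus has the length stated in Theorem~\ref{thm:log}.

\paragraph{Algorithm description.}
The planned bins are set up at the start. A small item goes into any room where it still fits, and otherwise into additional bins packed by \textsc{First Fit}. A big item of type $k$ is handled by the first rule that applies:
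\begin{enumerate}[nosep]
\item If it is an opener, it is placed alone in a new bin.
\item If its cell has a quota that is not yet used up, it takes an empty slot with the corresponding label and uses one unit of that quota.
\item Otherwise it is a \emph{filler}. It joins a pool bin of type $k$ with fewer than $k$ items. If none exists, it starts a new pool bin.
\end{enumerate}
At the end of an epoch, the algorithm determines its kinds. For each kind $\kappa$, it turns the advised numbers of bins holding an opener of kind $\kappa$ into reserved bins. The remaining openers of the epoch are \emph{released}, which means that their bins become pool bins.

\subsection{Choosing the Advice}

The head of a critical bin is a \emph{candidate}. Its \emph{partner} is the smallest of the other big items in that bin. Suppose that the candidate has kind $\kappa$ and type $k$, that its partner has type $k'$, and that the bin has $j$ big items besides the head. By~\ref{p:class} and~\ref{p:time},
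\begin{equation}\label{eq:partner}
\text{the partner has size at most }(1-\mu(\kappa))/j\text{ and lies in a later epoch than }\kappa.
\end{equation}
A reserved bin holding one item of type $k$ and $j$ items of type $k'$ has weight $1+\sigma$, where $\sigma=\frac1k+\frac j{k'}-1$ is its \emph{saving}. Its \emph{value} is $v=\sigma-j\gamma_{k'}$. Table~\ref{tab:rows} lists the six possibilities, with the excess $g$ of the critical bin.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc|c}
row&$k$&$k'$&$j$&$\sigma$&$v$&$g$&$\beta$\\\hline
1&1&2&1&$1/2$&$7/16$&$1/5$&$1/30$\\
2&1&3&1&$1/3$&$49/150$&$1/30$&$1/30$\\
3&2&1&1&$1/2$&$7/15$&$1/5$&$23/400$\\
4&2&3&2&$1/6$&$23/150$&$1/30$&$1/200$\\
5&3&1&1&$1/3$&$3/10$&$1/30$&$1/150$\\
6&3&2&2&$1/3$&$5/24$&$1/30$&$1/150$
\end{tabular}
\caption{The possible candidates. The last column is used in the proof of Lemma~\ref{lem:cell}.}\label{tab:rows}
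\end{table}

The oracle goes through the epochs in order. Along the way it \emph{books} some partners, giving each a label. An item is \emph{hosted} if it is fixed or booked, and a fixed item has the label of its slot in the plan. By~\eqref{eq:partner}, all bookings in an epoch are made before the oracle reaches it. Candidates are never hosted.

Consider a cell of type $k$ with $m$ items, of which $H=(1-\varphi)m$ are hosted. The quota of a label is the number of hosted items in the cell with that label. If $k\ge4$, there are no candidates and we choose no openers. If $k\le3$, let $am$ be the number of candidates with $j=1$ in the cell, and put
\[
\omega=\frac{\varphi}{k-(k-1)a}.
\]
Since $0\le a\le\varphi\le1$, we have $\varphi/k\le\omega\le\varphi$. Divide the candidates of the cell into \emph{batches} according to their kind and their row in Table~\ref{tab:rows}.

\begin{lemma}\label{lem:sample}
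There is a subset $S$ of the cell with $|S|\le\omega m$ and $|S\cap X|\ge\omega|X|-\Oeps(\sqrt m)$ for every batch $X$. Given five integers of magnitude $\O(m)$, membership in $S$ can be decided online.
\end{lemma}

\begin{proof}
Take a prime $p$ with $m<p\le2m$, and choose $u,u'\in\mathbb Z_p$ independently and uniformly. Select the $i$-th item of the cell if $(ui+u')\bmod p<\lfloor\omega p\rfloor$. These events are pairwise independent, and each has probability in $(\omega-\frac1p,\omega]$. Hence the number of selected items in any subset $X$ of the cell has mean within $1$ of $\omega|X|$ and variance at most $m/4$.

The batches and the whole cell form $J=\Oeps(1)$ sets. By Chebyshev's inequality and a union bound, some choice of $u,u'$ brings all $J$ counts within $\sqrt{Jm}+1$ of their targets. Let $S$ consist of the first $\lfloor\omega m\rfloor$ selected items, or of all of them if there are fewer. This discards at most $\sqrt{Jm}+2$ items. The five integers are $p$, $u$, $u'$, $\lfloor\omega p\rfloor$, and $\lfloor\omega m\rfloor$.
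\end{proof}

The openers of the cell are the items of $S$. For each batch $X$, with kind $\kappa$ and parameter $j$, put
\[
y_X=\min\big\{|S\cap X|,\ \lfloor|X|/j\rfloor\big\}.
\]
The oracle adds $y_X$ to the number of bins to be reserved with label $(\kappa,j)$. It also books the partners of any $jy_X$ candidates of $X$, and gives them this label. Note that $j=2$ implies $k\ge2$, and hence $\varphi/k\le\frac12$. So Lemma~\ref{lem:sample} yields
\begin{equation}\label{eq:success}
y_X\ge r_X|X|-\Oeps(\sqrt m),\qquad\text{where }r_X=\begin{cases}\omega&\text{if }j=1,\\\varphi/k&\text{if }j=2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:feasible}
With this advice, the algorithm produces a feasible packing, and every quota is used up.
\end{lemma}

\begin{proof}
A cell has at most $\varphi m=m-H$ openers, so its other items use up the quotas, which sum to $H$. Each kind has enough openers for its reservations, since the batches are disjoint and $y_X\le|S\cap X|$.

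For each label, the quotas of all cells sum to the number of slots with that label. Planned slots exist from the start. Slots with label $(\kappa,j)$ exist from the end of the epoch of $\kappa$, and by~\eqref{eq:partner} only later cells have a quota for them. Thus rule~2 always finds an empty slot.

Suppose that a cell with size range $(t,t']$ has a positive quota for a label of capacity $c$. Then the cell contains a hosted item of size at most $c$, by the definition of a plan or by~\eqref{eq:partner}. As $c$ is a cut point of this epoch, $t'\le c$. So \emph{every} item of the cell fits in the slot. Finally, the opener in a reserved bin of kind $\kappa$ has size at most $\mu(\kappa)$, and pool bins are feasible by the definition of types.
\end{proof}

\subsection{Counting the Bins}

We need two estimates. The first says that wrong guesses do not leave many pool bins unfilled. Let $R_k$ and $F_k$ be the total numbers of released openers and of fillers of type $k$.

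\begin{lemma}\label{lem:pool}
The number of pool bins of type $k$ is at most $(R_k+F_k)/k+D+\Oeps(\sqrt{\OPT})$.
\end{lemma}

\begin{proof}
Let $R(e)$ and $F(e)$ count the released openers and the fillers of type $k$ in epoch $e$. We first show that
\begin{equation}\label{eq:balance}
(k-1)R(e)\le F(e)+\Oeps(\sqrt{\OPT}).
\end{equation}
This is trivial for $k\ge4$. For $k\le3$, a cell has $\varphi m-|S|\ge(\varphi-\omega)m$ fillers. By~\eqref{eq:success}, applied to the batches with $j=1$, we also have $|S|-\sum_Xy_X\le\omega(1-a)m+\Oeps(\sqrt m)$. The choice of $\omega$ gives $(k-1)(1-a)\omega=\varphi-\omega$. Summing over the cells of type $k$ in the epoch, and using $m\le\OPT/\eps$, proves~\eqref{eq:balance}.

Consider the last time that a filler starts a pool bin of type $k$, and let $e^*$ be its epoch. At that time, all other pool bins of type $k$ hold $k$ items. These items are released openers and fillers from epochs up to $e^*$. Every pool bin created later comes from a released opener. Epoch $e^*$ contributes at most $D$ such bins. By~\eqref{eq:balance}, each later epoch $e$ contributes $R(e)\le(R(e)+F(e))/k+\Oeps(\sqrt{\OPT})$. Adding these bounds proves the lemma. If no filler starts a bin, apply the last inequality to all epochs.
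\end{proof}

The second estimate says that the reservations and the prices together cover the excess. For a batch $X$, let $v_X$ and $g_X$ be the entries in its row of Table~\ref{tab:rows}.

\begin{lemma}\label{lem:cell}
In every cell of type $k$,
\[
\sum_Xy_Xv_X+\gamma_kH\ \ge\ \sum_X|X|g_X-\Oeps(\sqrt m).
\]
\end{lemma}

\begin{proof}
We may assume that the cell has a candidate, so $k\le3$ and $\varphi>0$. All values $v_X$ are positive. By~\eqref{eq:success}, it is enough to prove
\begin{equation}\label{eq:goal}
\sum_X|X|\,(g_X-r_Xv_X)\le\gamma_k(1-\varphi)m.
\end{equation}

Every row of Table~\ref{tab:rows} except row~3 satisfies $(g+\beta)^2\le4\beta v/k$. In the order of the rows, these inequalities read
\[
\tfrac{49}{900}\le\tfrac7{120},\qquad
\tfrac1{225}\le\tfrac{49}{1125},\qquad
\tfrac{529}{360000}\le\tfrac{23}{15000},\qquad
\tfrac1{625}\le\tfrac1{375},\qquad
\tfrac1{625}\le\tfrac1{540}.
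\]
For such a row, the quadratic $\frac vk\varphi^2-(g+\beta)\varphi+\beta$ is never negative. Together with $r_X\ge\varphi/k$, this gives
\[
g_X-r_Xv_X\le\beta\cdot\frac{1-\varphi}{\varphi}.
\]
The cell has at most $\varphi m$ candidates. This proves~\eqref{eq:goal} for $k=1$ and $k=3$, where $\beta=\gamma_k$ in both rows.

For $k=2$, the same argument bounds the contribution of row~4 by $\frac1{200}(1-\varphi)m$. Row~3 has $am$ candidates, with $r_X=\varphi/(2-a)$. Since $\frac1{200}+\frac{23}{400}=\gamma_2$, it remains to show that
\[
a\left(\frac15-\frac7{15}\cdot\frac{\varphi}{2-a}\right)\le\frac{23}{400}(1-\varphi)\qquad\text{for }a\le\varphi\le1.
\]
Both sides are affine in $\varphi$, so we check the two endpoints. For $\varphi=1$, the left side is at most $0$, because $\frac7{30}>\frac15$. For $\varphi=a$, multiplying by $1200(2-a)$ turns the inequality into $869a^2-687a+138\ge0$. This holds since $687^2=471969<479688=4\cdot869\cdot138$.
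\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $\Sigma$ be the total saving of the reserved bins, and let $\Gamma'$ be the total price of the booked partners. Sum Lemma~\ref{lem:cell} over all cells. The terms $y_Xv_X$ add up to $\Sigma-\Gamma'$, the terms $\gamma_kH$ to $\Gamma+\Gamma'$, and the terms $|X|g_X$ to $G$. Therefore
\begin{equation}\label{eq:saving}
\Sigma\ge G-\Gamma-\Oeps(\sqrt{\OPT}).
\end{equation}

The item that the algorithm puts in a slot need not be the hosted item that gave rise to the quota, but it has the same type. By Lemma~\ref{lem:feasible}, the big items in planned bins thus have the same total weight as the fixed items. Likewise, the total weight in the reserved bins equals their number plus $\Sigma$. All other big items are in pool bins, and their weight is $\sum_k(R_k+F_k)/k$. By Lemma~\ref{lem:pool}, inequality~\eqref{eq:saving}, and Lemma~\ref{lem:plan}, the number of planned, reserved, and pool bins is at most
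\[
\Phi-\Sigma+6D+\Oeps(\sqrt{\OPT})\ \le\ \tfrac{13}{10}|P|+6D+\Oeps(\sqrt{\OPT}).
\]

If a small item is sent to an additional bin, then every room has less than $\eps$ of unused space. By Lemma~\ref{lem:plan}, the additional bins then receive a total size of at most $2\eps|P|$. There are consequently at most $2\eps|P|/(1-\eps)+1$ of them.

Finally, we use~\ref{p:time}, \ref{p:size}, and $\Oeps(\sqrt{\OPT})\le\eps\OPT+\Oeps(1)$. The total number of bins is at most $(\frac{13}{10}+\O(\eps))\OPT+\Oeps(1)$.
\end{proof}

\subsection{Constructing the Reference Packing}\label{sec:reference}

The rounding of Lemma~\ref{lem:round} makes the items of one class interchangeable. This allows a second shifting argument, now along the time axis.

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
Take the classes of Lemma~\ref{lem:round} and an optimal packing of $\IR$, viewed as a packing of $I$. Split the classes at the sizes $\frac12,\dots,\frac16$. This leaves at most $K'=K+5$ classes and does not increase any rounded size, so~\ref{p:class} holds. Let $D=\lceil\eps^2\OPT/K'\rceil$. Then $D\le\eps\OPT+1$, and there are at most $\lceil K'/\eps^3\rceil$ epochs.

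For each class, let $B_1,\dots,B_M$ be the bins of this packing whose heads belong to the class. Number them so that their heads $x_1,\dots,x_M$ are in order of arrival. Remove all big items from the bins $B_i$ with $i\le D$. For $i>D$, replace $x_i$ in $B_i$ by $x_{i-D}$. Give each item that is left without a bin a new bin of its own.

The replacements stay within a class, so~\ref{p:class} is preserved. The positions of $x_{i-D}$ and $x_i$ differ by at least $D$, so $x_{i-D}$ lies in an earlier epoch than $x_i$. The other big items of $B_i$ arrive after $x_i$, which gives~\ref{p:time}.

For each class, the number of items left without a bin equals the number of big items removed from the first $\min\{D,M\}$ bins, which is at most $D/\eps$. In total we add at most $K'D/\eps\le\eps\OPT+K'/\eps$ bins. Together with Lemma~\ref{lem:round}, this gives~\ref{p:size}.
\end{proof}

The analysis above makes guesses only for bins whose big items all exceed $\frac14$. It pays at least $\frac54$ for some other full bins, so going below $\frac54$ would require treating those as well. It remains open whether the lower bound of $4-2\sqrt2$ can be attained with sublinear advice, and whether a ratio below $\frac43$ is possible with a constant number of bits.

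\end{document}
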